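\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}{\mathsf{S}}
\newcommand{\ud}{\bar d}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
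\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{The failure of the equivariant Jewett--Krieger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jewett--Krieger theorem realizes every ergodic transformation as a strictly ergodic homeomorphism, and Weiss asked to what extent diagrams of ergodic transformations can be realized in the same way. We show that the theorem fails for diagrams of isomorphisms. Every countable group containing a nonabelian free group embeds in the centralizer of a Bernoulli shift in such a way that it acts continuously in no uniquely ergodic model. There is also a commutative diagram of five systems and six isomorphisms with no such model. The obstruction lies in the action and not in the group alone: for every countable group $G$, the Bernoulli action of $G\times\Z$ with nonatomic base has a model on which $\Z$ is strictly ergodic. In particular, every countable group acts faithfully by automorphisms of a strictly ergodic homeomorphism of the Cantor set.
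\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A homeomorphism of a compact metric space is \emph{uniquely ergodic} if it preserves exactly one probability measure, and \emph{strictly ergodic} if it is also minimal. Jewett \cite{jewett} and Krieger \cite{krieger} proved that every ergodic measure-preserving transformation is isomorphic to a strictly ergodic homeomorphism. Thus ergodic averages can always be made to converge uniformly, for a dense algebra of functions, by a suitable choice of topology.

The choice is not canonical, and Weiss \cite{weiss} raised the question of what remains of the theorem when a single system is replaced by a \emph{diagram} of systems and factor maps; see also the survey \cite{glasnerweiss}. His relative Jewett--Krieger theorem says that a strictly ergodic model of a factor extends to one of the whole system. Repeated application provides models for diagrams shaped like inverted trees. He also observed that a fork $X \leftarrow Z \rightarrow Y$ need not have a model. If $Z$ is the product of $X$ and $Y$, then a model of $Z$ maps onto the product of the other two models, and unique ergodicity forces $X$ and $Y$ to be disjoint.

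This obstruction needs proper factors. It says nothing about diagrams whose arrows are invertible, and these include the most natural diagrams beyond trees: an ergodic transformation $T$ together with a countable group $G$ of transformations commuting with it. For such a diagram the question is whether the Jewett--Krieger theorem is \emph{equivariant}. Does $T$ have a strictly ergodic model on which $G$ acts by homeomorphisms? Either requirement alone can be met. The closest earlier result is positive: Rosenthal \cite{rosenthal} constructed models of free $\Z^2$-actions in which commuting ergodic transformations are simultaneously strictly ergodic. To our knowledge the question for general $G$ has remained open. It differs from Seward's question on uniquely ergodic models for actions of free groups \cite[Question 5.4]{open}, since here unique ergodicity is demanded of the single transformation $T$.

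We answer it in the negative. Our \emph{non-existence theorem}, Theorem \ref{mainthm}, says that every countable group containing a nonabelian free group has an action commuting with a Bernoulli shift which admits no uniquely ergodic model. More generally, every connected countable category whose fundamental group contains a nonabelian free group is the shape of a diagram of isomorphisms with no model. Three parallel isomorphisms between two systems suffice.

Let us describe the mechanism informally. To build a uniquely ergodic model, one modifies a given set on a set of small measure, so as to eliminate the long stretches of $T$-orbit on which its statistics are wrong. Our set is a word in an error-correcting code indexed by a free group. It satisfies its parity checks except on a small set of defects, which contains arbitrarily long stretches of $T$-orbit. Correcting a defect breaks the neighboring checks, so corrections spread outward through the group. A model may leave a few checks broken, but only if these are sparse in every long stretch of orbit. The spreading must therefore be stopped at staggered distances, in a pattern that varies along $T$ and is coherent along the group. We place the defects by means of a Poisson process of tree-indexed Markov chains, designed so that no such pattern exists. The precise statement is the \emph{propagation theorem}, Theorem \ref{propthm}, which follows from a single estimate of an operator norm.

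Several ingredients have familiar ancestors. The code is a free group version of Ledrappier's three-dot system \cite{ledrappier}, and it has more checks than symbols for the same reason as the example of Ornstein and Weiss \cite{ornsteinweiss}. The use of a spectral bound to force errors to spread comes from the expander codes of Sipser and Spielman \cite{sipserspielman}. The passage from integrable matrix coefficients to spectral bounds is that of Cowling, Haagerup, and Howe \cite{chh}.

One might suspect that some groups simply cannot act on strictly ergodic systems. Cortez and Petite \cite{cortezpetite} and Glasner, Tsankov, Weiss, and Zucker \cite{gtwz} embedded large classes of countable groups in the automorphism groups of \emph{minimal} Cantor systems. Zucker \cite{zucker} did so for all countable groups, and Bernshteyn and Frisch \cite{bernshteynfrisch} obtained far more general results on minimal subactions. Our \emph{realization theorem}, Theorem \ref{realthm}, replaces minimality by strict ergodicity for $\Z$-systems, and prescribes the measure: it provides a model for the Bernoulli action of $G\times\Z$, for every countable $G$. Consequently the same group can act on the same transformation in two ways, one with a model and one without.

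In \S\ref{modelsec}, we define models of diagrams and extract a measure-theoretic consequence of their existence. In \S\ref{prelimsec}, we collect facts about matrix coefficients, Poisson suspensions, and co-induction. In \S\ref{markovsec}, we introduce the Markov chains and prove the norm estimate, which in \S\ref{actionsec} we extend to the full example. In \S\ref{mainsec}, we prove the propagation and non-existence theorems. The realization theorem is proved in \S\ref{realsec}, which is independent of \S\S\ref{prelimsec}--\ref{mainsec}.

\section{Diagrams, models, approximable sets}\label{modelsec}

Topology enters the non-existence theorem only through one elementary lemma. We fix definitions in \S\ref{diagssec} and prove the lemma in \S\ref{approxssec}.

\subsection{Models of diagrams}\label{diagssec}

A \emph{system} is a standard probability space $(X,\mu)$ with an invertible measure-preserving transformation, always denoted $T$. Morphisms are measure-preserving maps commuting with $T$, taken modulo null sets. An \emph{action} of a group on a system is an action by automorphisms, so it commutes with $T$.

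\begin{defn}
Let $\J$ be a countable category and let $j\mapsto X_j$ be a functor from $\J$ to ergodic systems. A \emph{uniquely ergodic model} of this diagram is a functor $j\mapsto \hat X_j$ from $\J$ to uniquely ergodic homeomorphisms of compact metric spaces and continuous equivariant maps, together with a natural isomorphism of systems $X_j\cong \hat X_j$. The model is \emph{strictly ergodic} if each $\hat X_j$ is minimal.
\end{defn}

An arrow which is invertible as a map of systems is not required to be modeled by a homeomorphism, unless it is invertible in $\J$.

\begin{ex}\label{diagex}
Suppose $\J$ is connected. Its \emph{fundamental group} $G$ is the automorphism group of an object $j_0$ in the groupoid obtained by inverting all arrows of $\J$. Choose arrows $\pi_j\colon j_0\to j$ in this groupoid, with $\pi_{j_0}=1$, and put $c(\alpha)=\pi_{j'}^{-1}\alpha \pi_j\in G$ for $\alpha\colon j\to j'$. An action of $G$ on an ergodic system $X$ has an \emph{associated diagram}, in which every $X_j$ is $X$ and $\alpha$ acts as $c(\alpha)$. When $\J$ is a group, a model of this diagram is a uniquely ergodic model of $T$ on which $G$ acts by homeomorphisms.
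\end{ex}

\subsection{Approximable sets}\label{approxssec}

\begin{ntn}
For a function $f$ and a measurable set $V$, write
\[ \av_N f=\frac1{2N+1}\sum_{|n|\le N} f\circ T^n, \qquad \ud(V)=\lim_{N\to\infty}\|\av_N1_V\|_\infty .\]
\end{ntn}

The limit exists by subadditivity. The \emph{upper density} $\ud$ is monotone, finitely subadditive, at least as large as $\mu$, and invariant under automorphisms of the system. In a uniquely ergodic system, $\ud(V)=\mu(V)$ whenever $V$ has null boundary. Indeed, $1_V$ is then majorized by continuous functions with integral arbitrarily close to $\mu(V)$, and the averages of a continuous function converge uniformly to its integral.

\begin{defn}
Let $G$ act on a system $X$. A set $W\subset X$ is \emph{approximable} if for every finite $F\subset G$ and every $\delta>0$ there is a set $U$ with $\mu(U\sd W)\le\delta$ such that
\[ \ud(V)\le\mu(V)+\delta\]
for every $V$ in the Boolean algebra generated by the sets $g^{-1}U$, $g\in F$.
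\end{defn}

\begin{lem}\label{approxlem}
In Example \ref{diagex}, if the associated diagram has a uniquely ergodic model, then every measurable subset of $X$ is approximable.
\end{lem}
\begin{proof}
Let $\cA_j$ be the subalgebra of the measure algebra of $X$ corresponding to the subsets of $\hat X_j$ with null boundary. It is dense, since almost every superlevel set of a continuous function has null boundary, and $\ud=\mu$ on it. The same is then true of each translate $g\cA_j$. For $\alpha\colon j\to j'$, continuity gives $c(\alpha)^{-1}\cA_{j'}\subset\cA_j$.

Form the graph whose vertices are the pairs $(j,g)$, with an edge from $(j,g)$ to $(j',gc(\alpha)^{-1})$ for each $\alpha\colon j\to j'$. It is connected, because $\J$ is connected and every element of $G$ is represented by a zigzag. Attach the algebra $g\cA_j$ to the vertex $(j,g)$. Of the algebras at two adjacent vertices, one contains the other.

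Given $W$ and $F$, choose a finite connected subgraph containing $(j_0,g)$ for all $g\in F\cup\{1\}$, and let $n$ be its number of vertices. In the algebra at each of its vertices $v$, choose $U_v$ with $\mu(U_v\sd W)\le\eta$. If $v$ and $v'$ are adjacent, then $\ud(U_v\sd U_{v'})=\mu(U_v\sd U_{v'})\le2\eta$. Hence $U=U_{(j_0,1)}$ satisfies
\[ \ud\big(g^{-1}U\sd g^{-1}U_{(j_0,g)}\big)\le 2n\eta\qquad(g\in F),\]
and $g^{-1}U_{(j_0,g)}\in\cA_{j_0}$. So for each Boolean combination $V$ of the sets $g^{-1}U$ there is $V'\in\cA_{j_0}$ with $\ud(V\sd V')\le 2n|F|\eta$. It follows that $\ud(V)\le\mu(V)+4n|F|\eta$. Take $\eta$ small.
\end{proof}

\section{Preliminaries on unitary representations}\label{prelimsec}

Our example is assembled in several steps, and we need a property of Koopman representations that survives each of them. Summability of matrix coefficients is such a property.

\begin{ntn}\label{constntn}
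In \S\S\ref{prelimsec}--\ref{mainsec}, we fix the constants
\[ \lambda=2^{20},\qquad k=2^{35},\qquad \theta=2/\sqrt\lambda=2^{-9},\qquad \kappa=2/\sqrt k .\]
They satisfy $(2k-1)\theta^4<1$ and $256\lambda\kappa^2=1/32$. Let $H$ be the free group on $s_1,\dots,s_k$. We regard $H$ as a tree with edges $\{h,s_ih\}$, so that right translations are automorphisms of the tree. For a unitary representation $\sigma$ of $H$, put $A=\frac1k\sum_i\sigma(s_i^{-1})$. On functions on a measure-preserving $H$-space this reads
\[ Af=\frac1k\sum_{i=1}^k f\circ s_i .\]
We write $L^2_0$ for the functions of mean zero on a probability space.
\end{ntn}

\subsection{Summable coefficients}

\begin{defn}
A unitary representation $\sigma$ of a countable group is \emph{of class $\ell^p$} if there is a total set of vectors such that $g\mapsto\langle\sigma(g)f,f'\rangle$ is $p$-summable for all $f,f'$ in the set.
\end{defn}

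The following rules are checked on elementary tensors. The class $\ell^p$ is closed under direct sums, under tensor products with arbitrary representations, and under symmetric powers of positive degree. By the Cauchy--Schwarz inequality, the tensor product of two representations of class $\ell^4$ is of class $\ell^2$.

\begin{lem}\label{templem}
In a representation of $H$ of class $\ell^2$, we have $\|A\|\le\kappa$.
\end{lem}
\begin{proof}
A vector with square-summable diagonal coefficient generates a representation weakly contained in the regular representation \cite[Theorem 1]{chh}. In the regular representation, $\|A\|=2\sqrt{k-1}/k$ \cite{akemannostrand}. So $\|Af\|\le\kappa\|f\|$ for a dense set of vectors $f$.
\end{proof}

\subsection{Poisson suspensions}\label{poissonssec}

Let $(\Omega,m)$ be a standard nonatomic $\sigma$-finite measure space. Its \emph{Poisson suspension} $(Y,\nu)$ is the probability space of the Poisson process $y\subset\Omega$ with intensity $m$. The restrictions of $y$ to disjoint sets are independent, and $|y\cap C|$ has mean and variance $m(C)$ when this is finite. Measure-preserving transformations of $\Omega$ act on $Y$. We use two standard facts \cite[Chapters 4 and 18]{lastpenrose}.
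\begin{enumerate}[\upshape (i)]
\item $L^2_0(Y)$ is equivariantly isomorphic to the direct sum of the symmetric powers of $L^2(\Omega)$ of positive degree.
\item (Mecke's formula) Give $\{(\omega,y):\omega\in y\}$ the measure obtained by integrating counting measure on $y$ against $\nu$. Then $(\omega,y)\mapsto(\omega,y\setminus\{\omega\})$ is an isomorphism onto $(\Omega\times Y,m\times\nu)$.
\end{enumerate}

\subsection{Co-induction}\label{coindssec}

Suppose $H$ is a subgroup of a countable group $G$ and acts on a system $X_0$. The \emph{co-induced} system is
\[ X=\{x\colon G\to X_0 \mid x(hg)=h\cdot x(g)\text{ for all }h\in H,\ g\in G\}.\]
Its measure makes the values on a set of right coset representatives independent, each with the law of $X_0$. The transformation $T$ acts pointwise, and $G$ acts by $(g'x)(g)=x(gg')$. As a system with an action of $H$, we have $X=X_0\times X_1$, where the first coordinate is $x(1)$ and the second is the restriction of $x$ to $G\setminus H$.

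\begin{lem}\label{coindlem}
If $L^2_0(X_0)$ is of class $\ell^4$ as a representation of $H$, then so is $L^2_0(X_1)$.
\end{lem}
\begin{proof}
A total set in $L^2_0(X_1)$ consists of the products $f=\prod_{t\in I}f_t(x(t))$, where $I$ is a nonempty finite set of representatives of cosets other than $H$ and each $f_t$ lies in the given total set for $L^2_0(X_0)$. Let $f'$ be another such product, indexed by $I'$, and fix $t\in I$. By independence, $\langle f\circ g,f'\rangle$ vanishes unless $g=t^{-1}ht'$ for some $h\in H$ and $t'\in I'$. In that case it is bounded by a constant times $|\langle f_t\circ h,f'_{t'}\rangle|$. Now sum fourth powers over $h$ and $t'$.
\end{proof}

\section{Markov chains indexed by a free group}\label{markovsec}

In this section we construct infinite measure spaces $\Omega_L$ with commuting actions of $H$ and $T$. A point has a \emph{level} and a \emph{time}. A generator of $H$ usually raises the level by one, and it blurs the time over an interval of length $2L+1$. The measures of successive levels grow by the factor $\lambda$, which is much smaller than the number $k$ of generators.

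\subsection{The spaces $\Omega_L$}

Fix an integer $L\ge1$ and let $S=\{0,1,2,\dots\}\times\Z$. Let $Q$ be the Markov kernel on $S$ that moves $(r,t)$ to $(r',t')$, where
\[ r'=\begin{cases} r+1&\text{with probability }\lambda/(1+\lambda),\\ \max(r-1,0)&\text{with probability }1/(1+\lambda),\end{cases}\]
and $t'$ is independent of $r'$ and uniform on $\{t-L,\dots,t+L\}$. This kernel is reversible for the weights
\begin{equation}\label{weights} m(r,t)=\frac{M_r}{2L+1},\qquad M_r=\frac{2^{-L}}{100}\,\lambda^r .\end{equation}
The symmetrized transition matrix of the level has entries $\sqrt\lambda/(1+\lambda)$ beside the diagonal, $1/(1+\lambda)$ in position $(0,0)$, and zero elsewhere. Its row sums are at most $\theta$. Since $Q$ is the tensor product of the level kernel with a contraction, $\|Q\|\le\theta$ on $\ell^2(S,m)$.

Let $\Omega_L=S^H$, with the $\sigma$-finite measure $m$ under which $\omega(1)$ is distributed according to \eqref{weights} and the other coordinates are generated by independent $Q$-steps along the edges of the tree, moving away from $1$. This measure is nonatomic. By reversibility, the same description is valid with any vertex as the root. Hence the action $(g\omega)(h)=\omega(hg)$ of $H$ preserves $m$. So does the transformation $T$ that adds $1$ to the time of every coordinate, and $T$ commutes with $H$. The \emph{cell}
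\[ C_L(r,t)=\big\{\omega\in\Omega_L:\omega(1)\in\{r\}\times\{t-L,\dots,t+L\}\big\}\]
has measure $M_r$ and is the disjoint union of $2L+1$ consecutive $T$-translates of one set.

\subsection{The norm estimate}

Let $\cK_v\cong\ell^2(S,m)$ be the space of square-integrable functions of $\omega(v)$. Let $P$ be the orthogonal projection of $L^2(\Omega_L)$ onto $\cK_1$, that is, conditional expectation given $\omega(1)$. We regard $Q$ as an operator on $\cK_1$.

Suppose $f,f'\in L^2(\Omega_L)$ depend on the coordinates in disjoint subtrees $\tau,\tau'$, whose closest vertices $v,v'$ are at distance $n$. The Markov property gives
\begin{equation}\label{markov} \langle f,f'\rangle=\langle Q^n\phi,\phi'\rangle_{\ell^2(S,m)},\end{equation}
where $\phi$ and $\phi'$ are the projections of $f$ and $f'$ to $\cK_v$ and $\cK_{v'}$. Note also that if $f$ depends on $\tau$, then $f\circ g$ depends on $\tau g$.

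\begin{lem}\label{l4lem}
The representation $L^2(\Omega_L)$ is of class $\ell^4$.
\end{lem}
\begin{proof}
Functions depending on finite subtrees are dense. For two such functions, \eqref{markov} gives $\langle f\circ g,f'\rangle=O(\theta^{|g|})$. There are $2k(2k-1)^{n-1}$ elements of length $n$, and $(2k-1)\theta^4<1$.
\end{proof}

The next lemma says that averaging over the generators is close to taking one step of the chain. The decomposition in its proof is reminiscent of the representations of Pytlik and Szwarc \cite{pytlikszwarc}.

\begin{lem}\label{normlem}
On $L^2(\Omega_L)$, we have $\|A-QP\|\le\kappa$.
\end{lem}
\begin{proof}
Let $\cK$ be the closed span of all the $\cK_v$. Both $\cK$ and $\cK^\perp$ are invariant under $H$ and under $QP$, so we may treat them separately.

Suppose $f$ depends on a finite subtree $\tau$. Subtract from $f$ its projection to the closed span of the $\cK_v$ with $v\in\tau$, and call the result $f^\perp$. This function still depends only on $\tau$. It is orthogonal to $\cK_v$ for $v\in\tau$ by construction, and then for $v\notin\tau$ by \eqref{markov}. So $f^\perp$ is the projection of $f$ to $\cK^\perp$, and such functions are dense in $\cK^\perp$. By \eqref{markov} again, two of them are orthogonal whenever their subtrees are disjoint, so their matrix coefficients are finitely supported. Since $P$ vanishes on $\cK^\perp$, Lemma \ref{templem} gives the estimate there.

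For each of the $2k$ elements $s=s_i^{\pm1}$, let $H_s$ be the set of reduced words ending in $s$. These are the branches of the tree at the root. Let $\cN_s$ be the closed span of the spaces $(1-P)\cK_v$ with $v\in H_s$. The branches are conditionally independent given $\omega(1)$, so there is an orthogonal decomposition
\[ \cK=\cK_1\oplus\bigoplus_s\cN_s .\]
Given $f\in\cK$, let $f_i$ be its component in $\cN_{s_i^{-1}}$. Then $f-f_i$ lies in the closed span of the $\cK_v$ with $v\notin H_{s_i^{-1}}$. For such $v$ we have $vs_i\in H_{s_i}$. Hence $(f-f_i)\circ s_i$ depends only on the branch $H_{s_i}$ and lies in $\cK_1\oplus\cN_{s_i}$. Its conditional expectation given $\omega(s_i)$ is $(Pf)\circ s_i$, so by the Markov property its component in $\cK_1$ is $QPf$. Therefore
\[ f\circ s_i-QPf=n_i+f_i\circ s_i,\qquad n_i\in\cN_{s_i},\quad\|n_i\|\le\|f\| .\]
The $n_i$ are mutually orthogonal, so $\|\sum_in_i\|\le\sqrt k\,\|f\|$. The $f_i$ are orthogonal components of $f$, so $\sum_i\|f_i\|\le\sqrt k\,\|f\|$. Averaging over $i$ gives $\|(A-QP)f\|\le\kappa\|f\|$.
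\end{proof}

\section{An action on a Bernoulli shift}\label{actionsec}

Fix a countable group $G$ containing a nonabelian free group. It then contains free groups of every finite rank, and we fix an embedding $H\subset G$. In \S\ref{codessec} we construct the action of $G$. In \S\ref{markedssec} we show that Lemma \ref{normlem} remains true when this action is viewed from one point of the underlying Poisson process.

\subsection{Parity checks with defects}\label{codessec}

Let $(Y,\nu)$ be the Poisson suspension of $\Omega=\bigsqcup_{L\ge1}\Omega_L$. The set of \emph{defects} is
\[ B=\{y\in Y: y\cap C_L(0,0)\ne\emptyset\text{ for some }L\}.\]
By \eqref{weights}, $\nu(B)\le1/100$. Define $\beta_i\colon Y\to\Z/2$ by
\[ \beta_i=1_B\quad(1\le i\le k/4),\qquad\beta_i=0\quad(k/4<i\le k/2).\]
Let $X_0$ be the set of pairs $(y,u)$, where $y\in Y$ and $u\colon H\times\Z\to\Z/2$ satisfies
\begin{equation}\label{checks} u(h,n)+u(s_{2i-1}h,n)+u(s_{2i}h,n)=\beta_i(hT^ny)\end{equation}
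for all $h\in H$, $n\in\Z$, and $1\le i\le k/2$. The transformation $gT^{n'}$ sends $(y,u)$ to $(gT^{n'}y,u')$, where $u'(h,n)=u(hg,n+n')$.

These equations are easy to solve. Call the sets $\{h,s_{2i-1}h,s_{2i}h\}$ \emph{triples}. Each triple spans a path of length two, and every edge of the tree belongs to exactly one of these paths. Start from any vertex and enumerate the triples so that the union remains connected at each step. Each new triple meets the preceding union in exactly one vertex, since the intersection of two subtrees is connected. For fixed $y$ and $n$, a solution is therefore specified by one free bit at the initial vertex and one free bit for each triple, placed at either of its two new vertices.

In particular, the solutions over $y$ form a nonempty coset of a compact group. We give this coset its Haar probability measure, under which the free bits are independent and uniform for any enumeration as above. Integrating over $\nu$ makes $X_0$ a system with an action of $H$.

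\begin{defn}\label{Xdefn}
Let $(X,\mu)=X_0\times X_1$ be the system co-induced from $X_0$, with its action of $G$. We regard $y$ and $u$ as functions on $X$ and $B$ as a subset of $X$. Put $W=\{x\in X:u(1,0)=1\}$.
\end{defn}

\begin{lem}\label{bernlem}
The transformation $T$ of $X$ is a Bernoulli shift with nonatomic base.
\end{lem}
\begin{proof}
The sets $\{\omega:\omega(1)\text{ has time }t\}$ partition $\Omega$ and are shifted by $T$, so $T$ is a Bernoulli shift on $Y$. Use the same enumeration of the triples for all $y$ and $n$. The free bits then identify $X_0$ with the product of $Y$ and the shift on $((\Z/2)^\N)^\Z$. Finally, $X$ is a product of at most countably many copies of $X_0$.
\end{proof}

\begin{lem}\label{codelem}
Let $Y'$ be a $\sigma$-finite measure-preserving $H$-space with an equivariant measurable map to $Y$. Let $X'\to Y'$ be the extension obtained by pulling back $X_0\to Y$ with its fiber measures. Then $L^2(X')\ominus L^2(Y')$ is of class $\ell^2$.
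\end{lem}
\begin{proof}
Let $\tau$ and $\tau'$ be disjoint finite connected unions of triples. We claim that, given $y$, the restrictions of $u$ to $\tau\times\Z$ and $\tau'\times\Z$ are independent. Enumerate first the triples of $\tau$, then those containing the edges of the geodesic from $\tau$ to the nearest vertex $v$ of $\tau'$, and then those of $\tau'$. The vertex $v$ is new in the last triple along the geodesic, so $u(v,n)$ may be taken as a free bit. The restriction of $u$ to $\tau'\times\Z$ is determined by these bits and later ones, while the restriction to $\tau\times\Z$ is determined by earlier ones. This proves the claim.

The functions $\phi\cdot(\chi-\mathbb E[\chi\mid y])$, where $\phi\in L^2(Y')$ and $\chi$ depends on finitely many coordinates of $u$, are total in $L^2(X')\ominus L^2(Y')$. Right translations preserve triples, so by the claim the matrix coefficients of these functions are finitely supported.
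\end{proof}

\begin{lem}\label{alll4lem}
The representations $L^2_0(X_0)$ and $L^2_0(Y\times X_1)$ of $H$ are of class $\ell^4$, and $G$ acts faithfully on $X$.
\end{lem}
\begin{proof}
By Lemma \ref{l4lem} and \S\ref{poissonssec}(i), $L^2_0(Y)$ is of class $\ell^4$. Lemma \ref{codelem} with $Y'=Y$ extends this to $L^2_0(X_0)$, and Lemma \ref{coindlem} to $L^2_0(X_1)$. Moreover
\[ L^2_0(Y\times X_1)=\big(L^2_0(Y)\otimes L^2(X_1)\big)\oplus L^2_0(X_1).\]
A nontrivial element of $H$ has infinite order, so it cannot act trivially in a nonzero representation of class $\ell^4$. An element $g\notin H$ acts nontrivially because $x(g)$ is independent of $x(1)$.
\end{proof}

\subsection{Marking a point}\label{markedssec}

Fix $L$ and let
\[ \widetilde X=\{(\omega,x):x\in X,\ \omega\in y(x)\cap\Omega_L\},\]
with the measure $\tilde\mu$ obtained by integrating counting measure against $\mu$. The diagonal actions of $H$ and $T$ preserve $\tilde\mu$, and the projection to $\Omega_L$ carries $\tilde\mu$ to $m$. Thus $L^2(\Omega_L)$ is an invariant subspace of $L^2(\widetilde X)$. We continue to write $P$ for conditional expectation given $\omega(1)$.

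\begin{lem}\label{markedlem}
On $L^2(\widetilde X)$, we have $\|A-QP\|\le\kappa$.
\end{lem}
\begin{proof}
Let $Y'=\{(\omega,y):\omega\in y\cap\Omega_L\}$, and let $X'$ be as in Lemma \ref{codelem}. Then $\widetilde X=X'\times X_1$, and $\cL=L^2(X')\ominus L^2(Y')$ is of class $\ell^2$. Mecke's formula identifies $Y'$ equivariantly with $\Omega_L\times Y$, over $\Omega_L$. Hence
\[ L^2(\widetilde X)\cong L^2(\Omega_L)\ \oplus\ \big(L^2(\Omega_L)\otimes L^2_0(Y\times X_1)\big)\ \oplus\ \big(\cL\otimes L^2(X_1)\big).\]
On the first summand we use Lemma \ref{normlem}. The second is a tensor product of two representations of class $\ell^4$, by Lemmas \ref{l4lem} and \ref{alll4lem}. So the second and third summands are of class $\ell^2$. They are annihilated by $P$, and Lemma \ref{templem} applies to them.
\end{proof}

\section{The propagation and non-existence theorems}\label{mainsec}

Throughout this section, $X$ is the system of Definition \ref{Xdefn}. In \S\ref{propssec}, we show that a set which contains the defects and spreads along the generators must be large, even if the spreading may fail on a set of small upper density. In \S\ref{nonssec}, we apply this to the corrections that a model would have to make to $W$.

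\subsection{The propagation theorem}\label{propssec}

\begin{thm}[Propagation Theorem]\label{propthm}
Let $E,V\subset X$ be measurable sets such that $B\subset E$, $\ud(V)<1/20$, and $A1_E\ge1/4$ almost everywhere on $E\setminus V$. Then $\mu(E)\ge1/10$.
\end{thm}

The choice $E=V=B$ shows that $\ud(V)$ cannot be replaced by $\mu(V)$.

\begin{proof}
Choose $L$ with $\|\av_L1_V\|_\infty\le1/20$ and form the space $\widetilde X$ of \S\ref{markedssec}. We use the same names for $E$, $V$, and the cells $C(r,t)=C_L(r,t)$ as for their preimages in $\widetilde X$. Null subsets of $X$ have null preimages, so the hypotheses persist. If $C'$ is the set on which $\omega(1)=(r,t)$, then $C(r,t)$ is the disjoint union of the sets $T^nC'$ with $|n|\le L$. Hence
\begin{equation}\label{Vsmall} \tilde\mu\big(V\cap C(r,t)\big)=(2L+1)\int_{C'}\av_L1_V\,d\tilde\mu\le M_r/20 .\end{equation}

Put
\[ e_r=\sup_{t\in\Z}\ \tilde\mu\big(E\cap C(r,t)\big)/M_r .\]
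If $(\omega,x)\in C(0,0)$, then $\omega$ witnesses that $x\in B$. So $e_0=1$. On the other hand, $\tilde\mu(E\cap C(r,t))$ is the integral over $E\subset X$ of the variable $|y\cap C_L(r,t)|$, which has mean and variance $M_r$. Therefore
\begin{equation}\label{far} e_r\le\mu(E)+M_r^{-1/2}.\end{equation}
We will show that $e_{r+1}\le1/10$ implies $e_r\le1/10$. As $e_0=1$, it then follows that $e_r>1/10$ for all $r$, and letting $r\to\infty$ in \eqref{far} proves the theorem.

Assume $e_{r+1}\le1/10$ and fix a cell $C=C(r,t)$. Let $C^+\subset\widetilde X$ be the set on which $\omega(1)$ has level $r+1$ or $\max(r-1,0)$ and has time within $2L$ of $t$. Put $f=1_{E\cap C^+}$, so that
\[ \|f\|^2\le\tilde\mu(C^+)\le4\lambda M_r .\]
The state $(s_i\omega)(1)=\omega(s_i)$ is one $Q$-step from $\omega(1)$. Thus $s_iC\subset C^+$ modulo null sets, and $Af=A1_E\ge1/4$ on $(E\setminus V)\cap C$. Because a $Q$-step makes the time uniform on an interval of length $2L+1$, at every state $(r,t')$ we have
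\[ QPf(r,t')\le\frac{\tilde\mu\big(E\cap C(r+1,t')\big)}{M_{r+1}}+\frac1{1+\lambda}\le\frac1{10}+\frac1{1+\lambda}\le\frac18 .\]
So $(A-QP)f\ge1/8$ on $(E\setminus V)\cap C$. By Chebyshev's inequality and Lemma \ref{markedlem},
\[ \tilde\mu\big((E\setminus V)\cap C\big)\le64\kappa^2\|f\|^2\le256\lambda\kappa^2M_r=M_r/32 .\]
Together with \eqref{Vsmall}, this gives $e_r\le1/32+1/20<1/10$.
\end{proof}

\subsection{Diagrams without models}\label{nonssec}

\begin{lem}\label{nonapproxlem}
The set $W$ of Definition \ref{Xdefn} is not approximable.
\end{lem}
\begin{proof}
By \eqref{checks}, for $1\le i\le k/2$ we have
\begin{equation}\label{Wchecks} 1_W(x)+1_W(s_{2i-1}x)+1_W(s_{2i}x)\equiv\beta_i(x)\pmod 2.\end{equation}
Suppose $W$ is approximable. Let $U$ be the set provided for $F=\{1,s_1,\dots,s_k\}$ and $\delta=1/(100(k+2))$, and put $D=U\sd W$. Let $V$ be the set of $x$ for which
\[ 1_U(x)+1_U(s_{2i-1}x)+1_U(s_{2i}x)\]
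is odd for at least one $i$. This set lies in the algebra generated by the $g^{-1}U$ with $g\in F$. By \eqref{Wchecks}, it is contained in $B\cup\bigcup_{g\in F}g^{-1}D$. Hence
\[ \ud(V)\le\mu(V)+\delta\le\mu(B)+(k+2)\delta\le1/50 .\]

For $x\notin V$ and every $i$, \eqref{Wchecks} gives
\[ 1_D(s_{2i-1}x)+1_D(s_{2i}x)\equiv1_D(x)+\beta_i(x)\pmod2 .\]
If $x\in D\setminus B$, the right side is odd for all $k/2$ indices $i$. If $x\in B$, it is odd for exactly $k/4$ of them, whatever the value of $1_D(x)$. For each such $i$, one of $s_{2i-1}x$ and $s_{2i}x$ lies in $D$. So $E=B\cup D$ satisfies $A1_E\ge1/4$ on $E\setminus V$. But $\mu(E)\le1/50$, contradicting Theorem \ref{propthm}.
\end{proof}

\begin{thm}[Non-existence Theorem]\label{mainthm}
Let $T$ be the Bernoulli shift on $[0,1]^\Z$ with product Lebesgue measure, and let $G$ be a countable group containing a nonabelian free group. There is a faithful measure-preserving action of $G$, commuting with $T$, with the following properties.
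\begin{enumerate}[\upshape (i)]
\item $T$ has no uniquely ergodic model on which this action is realized by homeomorphisms.
\item For every connected countable category with fundamental group $G$, the associated diagram of isomorphisms has no uniquely ergodic model.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{bernlem}, we may identify $T$ with the transformation of $X$. The action is faithful by Lemma \ref{alll4lem}. Lemmas \ref{approxlem} and \ref{nonapproxlem} give (ii), and (i) is the case of a category with one object whose arrows form the group $G$.
\end{proof}

\begin{cor}
Each of the following is the shape of a diagram of ergodic systems and isomorphisms with no uniquely ergodic model:
\begin{enumerate}[\upshape (i)]
\item two objects joined by three parallel arrows;
\item the poset with objects $a_1,a_2,a_3,b_1,b_2$ and an arrow from each $a_i$ to each $b_j$.
\end{enumerate}
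\end{cor}
\begin{proof}
In both cases the fundamental group is free of rank two.
\end{proof}

\begin{rmk}
Each of the three forks in the second diagram has a strictly ergodic model, obtained by transporting a model of one vertex along the isomorphisms. So the failure is not detected by any one fork. We also note the limits of the construction: it uses a free subgroup of $G$, and it produces a transformation of infinite entropy. We do not know whether the theorem extends to all nonamenable groups or to some $T$ of finite entropy.
\end{rmk}

\section{Strictly ergodic models for Bernoulli actions}\label{realsec}

Now let $G$ be any countable group, let $\Gamma=G\times\Z$, and let $T$ be the generator of $\Z$. In a Bernoulli action of $\Gamma$ there are no checks, and a coordinate can be resampled without disturbing its neighbors. We use this to construct a model. In \S\ref{derandssec} we show how to replace random choices by continuous ones, in \S\ref{repairssec} we carry out one step of the construction, and in \S\ref{realssec} we pass to the limit.

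\begin{ntn}
A \emph{$\Gamma$-space} is a compact metrizable zero-dimensional space $Z$ with a continuous action of $\Gamma$. We write $\cM(Z)$ for its set of $T$-invariant probability measures. Since $T$ is central, $\Gamma$ preserves $\cM(Z)$. On spaces of functions on $\Gamma$ we use the action $(\gamma\xi)(\gamma')=\xi(\gamma'\gamma)$. Let $K=(\Z/2)^\N$ and let $\Xi=K^\Gamma$, with Haar measure $\rho$. This is the Bernoulli action with nonatomic base.
\end{ntn}

\subsection{Removing randomness}\label{derandssec}

The following lemma uses the method of conditional expectations \cite{erdosselfridge}, applied to one clopen set at a time. Compare Bernshteyn's continuous version of the Ab\'ert--Weiss theorem \cite{bernshteyncontinuous}.

\begin{lem}\label{derandlem}
Let $Z$ be a free $\Gamma$-space, let $K'$ be a metrizable profinite group, and let $\rho'$ be Haar measure on $K'^\Gamma$. For every continuous $\Phi\colon Z\times K'^\Gamma\to\R^q$ and every $\e>0$, there is a continuous equivariant map $\zeta\colon Z\to K'^\Gamma$ such that
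\[ \Big\|\int\Phi(z,\zeta(z))\,dm(z)-\int\Phi\,d(m\times\rho')\Big\|<\e\qquad\text{for all }m\in\cM(Z).\]
\end{lem}
\begin{proof}
By uniform approximation, we may assume that $\Phi$ is locally constant. It then depends on its second variable only through the coordinates in a finite set $F\subset\Gamma$, and on these only through a finite quotient $\Sigma$ of $K'$. We will construct a locally constant $a\colon Z\to\Sigma$ and take $\zeta(z)(\gamma)$ to be a fixed lift of $a(\gamma z)$.

We first make a claim. Suppose $\Psi$ is a locally constant vector-valued function on $Z\times\Sigma$ with $\sum_{\sigma\in\Sigma}\Psi(z,\sigma)=0$ for all $z$. Then a locally constant $a$ can be chosen so that $\int\Psi(z,a(z))\,dm$ is arbitrarily small, uniformly in $m\in\cM(Z)$.

To see this, fix $N$. Since $T$ has no periodic points, $Z$ is a finite union of clopen sets whose return times are at least $N$. Going through these greedily gives a clopen set that meets every orbit with gaps between $N$ and $2N$. So $Z$ has a partition into finitely many clopen $T$-towers of height at least $N$. Refine them so that the function $\Psi(z,-)$ is the same for all $z$ in a given level. In each tower, label cyclically by $\Sigma$ the levels that share a given function $\Psi(z,-)$. Complete cycles cancel, and only finitely many such functions occur, so the sum of $\Psi(z,a(z))$ along a tower is bounded independently of $N$. The levels of a tower have equal $m$-measure, and the bases have total measure at most $1/N$. This proves the claim.

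By freeness and compactness, there is a clopen partition $Z=Z_1\sqcup\dots\sqcup Z_n$ such that for every $z$ the points $\gamma z$, $\gamma\in F$, lie in distinct parts. We define $a$ on one part at a time. Let $\Phi_i(z)$ be the expectation of $\Phi(z,-)$ when each coordinate $\gamma\in F$ with $\gamma z\in Z_1\cup\dots\cup Z_i$ is set equal to $a(\gamma z)$ and the others are independent and uniform. Thus $\Phi_0(z)=\int\Phi(z,-)\,d\rho'$ and $\Phi_n(z)=\Phi(z,\zeta(z))$.

Suppose $a$ has been defined on the first $i-1$ parts. For $\gamma\in F$ and $z\in Z_i$, let $\Psi_\gamma(z,\sigma)$ be the change in the expectation $\Phi_{i-1}(\gamma^{-1}z)$ caused by setting coordinate $\gamma$ equal to $\sigma$. Put $\Psi_\gamma(z,\sigma)=0$ for $z\notin Z_i$. These functions sum to zero over $\sigma$. At most one coordinate is set at step $i$, so
\[ \Phi_i(z)-\Phi_{i-1}(z)=\sum_{\gamma\in F}\Psi_\gamma\big(\gamma z,a(\gamma z)\big).\]
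Define $a$ on $Z_i$ by applying the claim to $(\Psi_\gamma)_{\gamma\in F}$. Since $\gamma_*m\in\cM(Z)$, we can make the integral of this difference smaller than $\e/n$ for all $m\in\cM(Z)$. Now sum over $i$.
\end{proof}

\subsection{Correcting statistics}\label{repairssec}

Bernshteyn \cite{bernshteynergodic} used the Lov\'asz Local Lemma to modify a function on a Bernoulli shift slightly so that its averages are approximately correct almost everywhere. To obtain a model we need to iterate a step of this kind, and for that purpose we make it a continuous self-map of one compact space.

For $\gamma\ne1$, let
\[ \Col_\gamma=\{c\in\{0,1,2\}^\Gamma:c(\gamma\gamma')\ne c(\gamma')\text{ for all }\gamma'\},\]
and put
\[ Z=\Xi^\N\times\prod_{\gamma\ne1}\Col_\gamma .\]
This is a free $\Gamma$-space, because $\gamma$ fixes no point of $\Col_\gamma$. Write $p_1,p_2,\dots$ for the projections to the copies of $\Xi$, and fix metrics on $Z$ and $\Xi$.

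The action on $\Xi$ is free almost everywhere, and a Borel graph of maximum degree two has a Borel coloring with three colors \cite{kst}. So there are Borel maps $c_\gamma\colon\Xi\to\{0,1,2\}$ with $c_\gamma(\gamma\xi)\ne c_\gamma(\xi)$ almost everywhere. Define an equivariant map $\iota\colon\Xi\to Z$ almost everywhere by placing $\xi$ in every copy of $\Xi$ and the coloring $\gamma'\mapsto c_\gamma(\gamma'\xi)$ in $\Col_\gamma$. For the rest of this section, $\mu=\iota_*\rho$.

\begin{lem}\label{resamplelem}
For every weak$^*$ neighborhood $\mathcal O$ of $\rho$ and every $\e>0$, there is a continuous equivariant map $R_0\colon Z\to\Xi$ such that $(R_0)_*m\in\mathcal O$ for all $m\in\cM(Z)$ and
\[ \mu\{z:R_0(z)(1)\ne p_1(z)(1)\}<\e .\]
\end{lem}
\begin{proof}
For the first condition, it suffices to make $\int\chi\circ R_0\,dm$ uniformly small for finitely many nontrivial characters $\chi$ of the compact group $\Xi$. Each $\chi$ is a product of nontrivial characters of the coordinates in a finite set $\supp\chi$. Since $\cM(Z)$ is $\Gamma$-invariant, we may translate each $\chi$ so that $1\in\supp\chi$.

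Let $\eta>0$. By the mean ergodic theorem, there is an $N$ for which $b=\sum_\chi|\av_N(\chi\circ p_1)|$ satisfies $\int b\,d\mu<\eta^2$. For $N'$ large, put
\[ \psi=\av_{N'}1_{\{\av_{N'}b>\eta\}},\qquad \phi_\chi=\prod_{\gamma\in\supp\chi}(1-\psi\circ\gamma).\]
These functions are locally constant, and $0\le\phi_\chi\le1-\psi\le1$. Markov's inequality gives $\int\psi\,d\mu<\eta$. Since $\|\psi\circ T-\psi\|_\infty\le1/(2N'+1)$ and $T$ is central, we can choose $N'$ so that $\|\av_N\phi_\chi-\phi_\chi\|_\infty\le\eta$ for each $\chi$. For $m\in\cM(Z)$, the averaging operators are self-adjoint on $L^2(m)$. Hence
\begin{align*}
\Big|\int\phi_\chi\cdot(\chi\circ p_1)\,dm\Big|&\le\eta+\int\phi_\chi\,|\av_N(\chi\circ p_1)|\,dm\le\eta+\int(1-\psi)\,b\,dm\\
&=\eta+\int_{\{\av_{N'}b\le\eta\}}\av_{N'}b\,dm\le2\eta .
\end{align*}

Given $z$, replace coordinate $\gamma$ of $p_1(z)$ by a fresh uniform element of $K$ with probability $\psi(\gamma z)$, independently for all $\gamma$. The values of $\psi$ are multiples of $1/(2N'+1)$, so this procedure is implemented by a continuous equivariant map $Z\times K'^\Gamma\to\Xi$, where $K'=K\times\Z/(2N'+1)$. The expected value of $\chi$ on the output is $\phi_\chi(z)\chi(p_1z)$, and coordinate $1$ is replaced with probability $\psi(z)$. Apply Lemma \ref{derandlem} to the values of the characters on the output and to the indicator of the event that coordinate $1$ is replaced. We obtain $R_0$ such that $|\int\chi\circ R_0\,dm|\le3\eta$ for all $m\in\cM(Z)$ and coordinate $1$ is replaced on a set of $\mu$-measure at most $2\eta$. Take $\eta$ small.
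\end{proof}

\begin{lem}\label{repairlem}
Given finitely many functions $f\in C(Z)$ and $\e>0$, there is a continuous equivariant map $R\colon Z\to Z$, leaving all but finitely many factors of $Z$ unchanged, such that
\[ \int\dist(z,Rz)\,d\mu<\e\qquad\text{and}\qquad\Big|\int f\circ R\,dm-\int f\,d\mu\Big|<\e\]
for each given $f$ and all $m\in\cM(Z)$.
\end{lem}
\begin{proof}
We may assume the functions $f$ are locally constant. They then involve finitely many factors of $Z$, which we call \emph{active}; the others will be left unchanged. Let $\eta>0$. For each active factor $\Col_\gamma$, choose a locally constant $c'_\gamma\colon\Xi\to\{0,1,2\}$ with $\rho\{c'_\gamma\ne c_\gamma\}<\eta$. The clopen set $O_\gamma=\{\xi:c'_\gamma(\gamma\xi)=c'_\gamma(\xi)\}$ has measure less than $2\eta$.

Extend each $f$, independently of $\eta$, to a locally constant function of arbitrary, possibly improper, colorings. Let $\iota'$ be the continuous map defined on the active factors in the same way as $\iota$, with $c'_\gamma$ in place of $c_\gamma$. By Lemma \ref{resamplelem}, choose $R_0$ so that for all $m\in\cM(Z)$,
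\[ m(R_0^{-1}O_\gamma)<2\eta,\qquad\Big|\int f\circ\iota'\circ R_0\,dm-\int f\circ\iota'\,d\rho\Big|<\eta,\]
and so that, outside a set of $\mu$-measure $\eta$, we have $R_0(z)(1)=p_1(z)(1)$ and $c'_\gamma(R_0z)=c'_\gamma(p_1z)$ for every active $\gamma$.

We next make the colorings proper. Erase the values of $c'_\gamma\circ R_0$ on the clopen set $R_0^{-1}O_\gamma$. No two remaining values at $z$ and $\gamma z$ agree. The value at $1$ of the $\Col_\gamma$-coordinate partitions $Z$ into three clopen sets, none of which contains both $z$ and $\gamma z$. Treat these sets in turn, giving each erased point $z$ the least color not currently used at $\gamma z$ or $\gamma^{-1}z$. The result is a locally constant $q_\gamma\colon Z\to\{0,1,2\}$ which satisfies $q_\gamma(\gamma z)\ne q_\gamma(z)$ everywhere and agrees with $c'_\gamma\circ R_0$ off $R_0^{-1}O_\gamma$.

Let $R$ place $R_0(z)$ in each active copy of $\Xi$ and the coloring $\gamma'\mapsto q_\gamma(\gamma'z)$ in each active $\Col_\gamma$. Every translate of $R_0^{-1}O_\gamma$ has $m$-measure less than $2\eta$, because $\cM(Z)$ is $\Gamma$-invariant. So, with constants depending only on $f$,
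\[ \int f\circ R\,dm=\int f\circ\iota'\circ R_0\,dm+O(\eta)=\int f\circ\iota'\,d\rho+O(\eta)=\int f\,d\mu+O(\eta).\]
Finally, $R$ changes any given coordinate of any factor with $\mu$-probability at most $4\eta$. Both conclusions follow when $\eta$ is small.
\end{proof}

\subsection{The realization theorem}\label{realssec}

We compose the maps of Lemma \ref{repairlem} so that each new correction is applied \emph{before} the old ones. The images are then nested, and no step can undo what an earlier step achieved.

\begin{thm}[Realization Theorem]\label{realthm}
For every countable group $G$, the Bernoulli action of $G\times\Z$ with nonatomic base is isomorphic to a free action by homeomorphisms of the Cantor set for which the generator $T$ of $\Z$ is strictly ergodic.
\end{thm}
\begin{proof}
Let $f_1,f_2,\dots$ be dense in $C(Z)$. Put $\Theta_0=\mathrm{id}_Z$ and $\Theta_n=\Theta_{n-1}\circ R_n$, where $R_n$ is to be provided by Lemma \ref{repairlem}. Each $\Theta_n$ changes only finitely many factors, so once it is defined we can fix $j_n$ with $p_{j_n}\Theta_n=p_{j_n}$. Since $\Theta_{n-1}$ is uniformly continuous, $R_n$ can be chosen so that
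\begin{enumerate}[\upshape (i)]
\item $|\int f_i\circ\Theta_n\,dm-\int f_i\circ\Theta_{n-1}\,d\mu|<2^{-n}$ for $i\le n$ and all $m\in\cM(Z)$;
\item $\int\dist(\Theta_nz,\Theta_{n-1}z)\,d\mu<2^{-n}$;
\item $\int\dist(p_{j_i}\Theta_nz,p_{j_i}\Theta_{n-1}z)\,d\mu<2^{-n}$ for $i<n$.
\end{enumerate}
The sets $\Theta_n(Z)$ are compact, $\Gamma$-invariant, and decreasing. Let $Z_\infty$ be their intersection. A $T$-invariant probability measure on $\Theta_n(Z)$ is the image of an element of $\cM(Z)$: take any lift, and then a limit point of its averages under $T$. By (i), the integrals of $f_i$ against two elements of $\cM(Z_\infty)$ differ by at most $2^{1-n}$ for every $n\ge i$. Hence $T$ is uniquely ergodic on $Z_\infty$.

By (ii), the maps $\Theta_n$ converge $\mu$-almost everywhere to an equivariant map $\Theta$ with values in $Z_\infty$. By (iii), and since $p_{j_n}\Theta_n\iota(\xi)=\xi$, we have
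\[ \int\dist\big(p_{j_n}\Theta\iota(\xi),\xi\big)\,d\rho\le2^{-n}.\]
So $\xi=\lim_np_{j_n}\Theta\iota(\xi)$ almost everywhere, and $\Theta\iota$ is an isomorphism of $\Gamma$-actions from $(\Xi,\rho)$ to $(Z_\infty,\Theta_*\mu)$.

Let $\hat X$ be the support of $\Theta_*\mu$. It is $\Gamma$-invariant, and the action on it is free because the action on $Z$ is. Being the support of the only $T$-invariant measure on $Z_\infty$, it is $T$-minimal. It is zero-dimensional and carries a nonatomic measure of full support, so it is a Cantor set.
\end{proof}

\begin{cor}
Every countable group embeds in the automorphism group of a strictly ergodic homeomorphism of the Cantor set.
\end{cor}

\begin{rmk}
The transformation $T$ in Theorem \ref{realthm} is a Bernoulli shift with nonatomic base, as it is in Theorem \ref{mainthm}. A countable group containing a nonabelian free group therefore has two embeddings in the centralizer of this one transformation, of which one is realized in a strictly ergodic model and the other in no uniquely ergodic model.
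\end{rmk}

\end{document}
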